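\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inter}{int}

\title[Control of a vehicle and of the surrounding fluid]{Exact controllability of an underwater vehicle and of the surrounding inviscid fluid with one thruster}
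\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a rigid vehicle in an inviscid incompressible fluid filling the rest of $\R^3$. The controls are the amplitude of a fixed normal velocity profile on the hull (one thruster) and the vorticity of the fluid that the hull releases. Earlier results concern the twelve coordinates of the vehicle. We prove that the vehicle \emph{and the fluid} are globally exactly controllable, in any time, among smooth states with compactly supported vorticity. It suffices that the hull is not a surface of revolution and that, in a potential flow, the vehicle can run its thruster and come back to rest. If the momentum crossing the hull is included in Newton's laws, no assumption is needed: for every hull and every nonzero profile, two states can be joined if and only if they have the same impulse.
\end{abstract}

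\maketitle

\section{Introduction}

The steering of a rigid vehicle by the flow through its hull was studied by Glass and Rosier \cite{GR} for a boat in a planar perfect fluid, and by Lecaros and Rosier \cite{LR1,LR2} for a submarine in a perfect fluid filling the rest of $\R^3$. In \cite{LR1} the flow is potential, and the position and velocity of an ellipsoidal vehicle are shown to be locally controllable with six, four or three inputs. In \cite{LR2} it is proved that any such result persists in the presence of vorticity, on a time interval short enough for the vorticity to act as a perturbation. The final state of the fluid is left free. In fact, the simultaneous control of the vehicle and of the fluid is set aside in \cite[Section 1]{LR1}, because the vorticity far from the hull cannot be reached in finite time.

We show here that only vorticity extending to infinity is out of reach. In any given time, a vehicle with a single thruster can absorb any smooth compactly supported vorticity field, produce any other one, and arrive at a prescribed position with a prescribed velocity. This holds even for thrusters which cannot set the vehicle in motion in a potential flow.

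Let us describe the model. The vehicle occupies the set $\cS(t)=h(t)+Q(t)\cS$, where $h(t)\in\R^3$, $Q(t)\in SO(3)$, and $\cS$ is the closure of a smooth bounded connected open set. Its center of mass is $h(t)$, its mass is $m_0>0$, and its inertia matrix $J_0$ is positive definite. We assume that $\Omega:=\R^3\setminus\cS$ is connected, so that the hull $\Gamma:=\partial\Omega$ is connected as well. The fluid fills $\Omega(t):=\R^3\setminus\cS(t)$ and has density one. Its velocity $u$ and its pressure $p$ are coupled to the vehicle by
\begin{align}
&\partial_tu+(u\cdot\nabla)u+\nabla p=0,\quad \dv u=0 &&\text{in }\Omega(t),\label{E1}\\
&u\cdot n=(h'+\zeta\times(x-h))\cdot n+g &&\text{on }\partial\Omega(t),\label{E2}\\
&u(t,x)\to0 &&\text{as }|x|\to\infty,\label{E3}\\
&m_0h''=\int_{\partial\Omega(t)}(pn+\kappa gu),\label{E4}\\
&(QJ_0Q^*\zeta)'=\int_{\partial\Omega(t)}(x-h)\times(pn+\kappa gu),\label{E5}\\
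&Q'=S(\zeta)Q.\label{E6}
\end{align}
Here $\zeta$ is the angular velocity, $S(\zeta)x=\zeta\times x$, and the unit normal $n$ points out of the fluid. The flow through the hull is
\begin{equation}\label{flux}
g=\sum_{j=1}^m w_j(t)\chi_j(y),\qquad y=Q^*(x-h),
\end{equation}
where $\chi_1,\dots,\chi_m\in C^\infty(\Gamma)$ are given linearly independent functions with zero mean. Any $m\ge1$ is allowed, and the case of interest is $m=1$. The parameter $\kappa$ is $0$ or $1$. The value $\kappa=0$ gives the model of \cite{LR1,LR2}. For $\kappa=1$ the vehicle also receives the momentum of the fluid crossing its hull, as in the theory of self-propelled bodies \cite{Galdi,HST}.

The system must be completed by a condition on the inflow section $\{g<0\}$, such as the value of the vorticity. As in \cite{Coron,Glass}, we regard this datum as part of the control and leave it implicit: we construct a solution of \eqref{E1}-\eqref{flux}, and the entering vorticity is its trace.

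In the frame of the vehicle we use the variables
\[
a:=(h,Q),\qquad b=(l,r):=(Q^*h',Q^*\zeta),\qquad v(t,y):=Q^*u(t,Qy+h),\qquad \mathbf q(t,y):=p(t,Qy+h).
\]
For $\lambda=(\lambda^1,\lambda^2)\in\R^6$, let $\xi_\lambda(y):=\lambda^1+\lambda^2\times y$. Then
\begin{gather}
\partial_tv+((v-\xi_b)\cdot\nabla)v+r\times v+\nabla\mathbf q=0\ \text{ in }\Omega,\qquad v\cdot n=\xi_b\cdot n+g\ \text{ on }\Gamma,\label{body}\\
h'=Ql,\qquad Q'=QS(r).\label{kin}
\end{gather}
A \emph{state} is a triple $(a,b,v)$ in which $v\in C^\infty(\overline\Omega)$ is divergence-free, tends to $0$ at infinity, satisfies $v\cdot n=\xi_b\cdot n$ on $\Gamma$, and has a vorticity with bounded support. This support may meet the hull. A solution is \emph{regular} if it is of class $C^\infty$ in time and space up to the boundary, and if its vorticity is supported in a ball independent of $t$.

For large $|y|$ we then have $v=\nabla\phi$ with $\phi$ harmonic, and $v=O(|y|^{-3})$ since the total flux vanishes. The \emph{impulse} $\Pi=(\Pi^1,\Pi^2)\in\R^6$ of the system (see e.g.\ \cite{Saffman}) is defined by
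\begin{equation}\label{impulse}
\lambda\cdot\Pi:=m_0\,l\cdot\lambda^1+J_0r\cdot\lambda^2+\int_{\Omega\cap B_R}v\cdot\xi_\lambda-\int_{\partial B_R}\phi\,\xi_\lambda\cdot n,\qquad\lambda\in\R^6,
\end{equation}
which does not depend on the large ball $B_R$. Its expression in the fixed frame is
\[
A_a\Pi:=(Q\Pi^1,\ Q\Pi^2+h\times Q\Pi^1).
\]
We shall see that Newton's laws amount to
\begin{equation}\label{kirch}
\Pi'=(\Pi^1\times r,\ \Pi^2\times r+\Pi^1\times l)-(1-\kappa)\cT(g,v),\qquad \cT(g,v):=\Big(\int_\Gamma gv,\ \int_\Gamma g\,y\times v\Big).
\end{equation}
In a potential flow, $b$ and $v$ are linear functions of $(\Pi,w)$, and \eqref{kirch} is a differential equation in $\R^6$. For $\kappa=0$ it is the Kirchhoff system derived in \cite{LR1}. The vehicle and the fluid are then at rest exactly when $\Pi=0$ and $w=0$. Our only assumption on the thrusters is that the vehicle can use them and stop again.

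\medskip
\noindent(R) \emph{There is a nonzero input $\bar w\in L^\infty(0,1;\R^m)$ for which the potential solution of \eqref{kirch} with $\Pi(0)=0$ satisfies $\Pi(1)=0$.}
\medskip

No controllability property of the potential system is required. The main results of the paper are the following.

\begin{theorem}\label{thm1}
Let $\kappa=0$. Assume that $\Gamma$ is not a surface of revolution and that {\rm(R)} holds. Then for any $T>0$ and any two states $(a_0,b_0,v_0)$ and $(a_T,b_T,v_T)$, there exist an input $w\in C_c^\infty((0,T);\R^m)$ and a regular solution of \eqref{E1}-\eqref{flux} on $[0,T]$ such that
\begin{equation}\label{goal}
(a,b,v)_{|t=0}=(a_0,b_0,v_0),\qquad (a,b,v)_{|t=T}=(a_T,b_T,v_T).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Let $\kappa=1$, and let the hull, the mass distribution and the profiles $\chi_j$ be arbitrary. Let $T>0$, and let $(a_0,b_0,v_0)$ and $(a_T,b_T,v_T)$ be two states, with impulses $\Pi_0$ and $\Pi_T$. There exist an input $w\in C_c^\infty((0,T);\R^m)$ and a regular solution of \eqref{E1}-\eqref{flux} satisfying \eqref{goal} if and only if $A_{a_0}\Pi_0=A_{a_T}\Pi_T$.
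\end{theorem}

One thruster is enough in Theorem \ref{thm1} too.

\begin{proposition}\label{propR}
Let $\kappa=0$ and $m=1$.
\begin{enumerate}
\item[(i)] If $\cS$ and its density are symmetric with respect to the three coordinate planes, then {\rm(R)} holds for every profile $\chi_1$ which is even or odd in each variable.
\item[(ii)] If $\Gamma$ is not a surface of revolution, then {\rm(R)} holds for some profile $\chi_1$.
\end{enumerate}
\end{proposition}

\begin{remark}
\begin{enumerate}
\item Take a homogeneous ellipsoid with three distinct axes and one symmetric tunnel thruster along an axis. Starting from rest in a potential flow, it can only slide along that axis. With a profile which is even in the three variables, it cannot move at all. The controllability assumption (H) of \cite{LR2} fails in both cases, and Theorem \ref{thm1} applies to both.
\item In a smooth flow with bounded velocity, a vorticity with unbounded support keeps an unbounded support. Theorem \ref{thm1} therefore describes all the smooth configurations that can be produced from rest, or brought to rest.
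\item Smooth solutions of the Euler equations may blow up \cite{ABC,Zheng}. The existence of the solution on the prescribed interval $[0,T]$ is part of the statements.
\item Some restriction on the shape is needed when $\kappa=0$, since the spin of an axisymmetric vehicle is constant. The conclusion of Theorem \ref{thm1} also implies that there are nontrivial motions from rest to rest, while (R) asks for a potential one. We do not know whether (R) can be removed. We obtain no useful bound on the size of the controls.
\end{enumerate}
\end{remark}

For a perfect fluid alone in a bounded domain, exact controllability is due to Coron \cite{Coron} in dimension two and to Glass \cite{Glass} in dimension three. There the normal velocity is an arbitrary function on the controlled part of the boundary. Glass, Kolumb\'an and Sueur \cite{GKS1,GKS2} control rigid bodies in a planar perfect fluid from the outer wall, and Kolumb\'an \cite{Kol} treats a viscous fluid with Navier conditions. These works do not prescribe the final state of the fluid. A viscous fluid and a body can be brought to rest together by a distributed force when the data are small \cite{IT,BG}.

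The proofs in \cite{Coron,Glass} flush the vorticity out with potential flows designed for that purpose. One fixed profile does not provide these flows, and we use vortices to generate them. A fast back-and-forth run of the thruster, which we call a \emph{stroke}, draws a small ball $O$ of fluid into the hull and puts it back. It allows us to place any vortex in $O$, and later to remove it exactly. Repeated strokes maintain in $O$ a prescribed time-dependent vortex, which serves as an infinite-dimensional actuator. This actuator moves the vehicle, brings every fluid particle to the thruster and, when $\kappa=0$, cancels the recoil caused by the strokes.

Several tools come from earlier work. The flushing of one piece of fluid at a time and the scaling in time belong to Coron's return method \cite{Coron,Coronbook,Glass}. The extension of the flow inside the body and the final topological argument are used in \cite{GR,LR2}. The use of fast oscillations to exploit a quadratic term follows \cite{AS,Ner}, and the combination of the quadratic pressure force with Runge approximation appears in \cite{GKS1,GKS2}. The description of a flow by an impulse density is due to Kuz'min \cite{Kuz} and Oseledets \cite{Ose}.

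Section 2 is devoted to an extension of the system to $\R^3$ and to its wellposedness. In Section 3 we construct the strokes and show that a vortex in $O$ may be treated as a control input. Theorems \ref{thm1} and \ref{thm2} and Proposition \ref{propR} are proved in Section 4.

\section{Wellposedness of an extended system}

\subsection{The balance of impulse}

\begin{lemma}\label{lemimp}
Let $a$ be a smooth motion and let $(u,p)$ be a regular solution of \eqref{E1}-\eqref{E3}. Then \eqref{E4}-\eqref{E5} is equivalent to \eqref{kirch}, and also to
\begin{equation}\label{lab}
(A_a\Pi)'=-(1-\kappa)A_a\cT(g,v).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\lambda\in\R^6$, and consider the field $\xi=\xi_\lambda(x)$ in the fixed frame. If $u=\nabla\phi$ outside a large ball $B_R$, then
\[
\lambda\cdot A_a\Pi=\big[m_0h'\cdot\xi(h)+QJ_0Q^*\zeta\cdot\lambda^2\big]+\int_{\Omega(t)\cap B_R}u\cdot\xi-\int_{\partial B_R}\phi\,\xi\cdot n.
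\]
Since $\nabla\xi$ is skew-symmetric, \eqref{E1}-\eqref{E2} show that the derivative of the last two terms is
\[
-\int_{\partial\Omega(t)}(pn+gu)\cdot\xi-\int_{\partial B_R}\big((p+\partial_t\phi)\,\xi\cdot n+(u\cdot\xi)(u\cdot n)\big).
\]
By Bernoulli's law, $p+\partial_t\phi+|u|^2/2$ depends only on $t$ outside $B_R$. The integral over $\partial B_R$ is therefore $O(R^{-3})$, and it vanishes because it does not depend on $R$. Equations \eqref{E4}-\eqref{E5} say that, for all $\lambda$, the derivative of the bracket is $\int_{\partial\Omega(t)}(pn+\kappa gu)\cdot\xi$. They are thus equivalent to \eqref{lab}. Expanding $(A_a\Pi)'$ by means of \eqref{kin} turns \eqref{lab} into \eqref{kirch}.
\end{proof}

\subsection{The extended system}

For an open set $O\subset\R^3$, we write $\cD(O):=C_c^\infty(O;\R^3)$, and $\cD:=\cD(\R^3)$. As usual, the elements of a bounded set or of a convergent sequence in $\cD$ are supported in a common ball. Let $\PP$ be the orthogonal projection in $L^2(\Omega;\R^3)$ onto the divergence-free fields tangent to $\Gamma$. It acts on $\mu\in\cD$ through the restriction of $\mu$ to $\Omega$. Let $\varphi_\lambda$ and $\psi_w$ be the harmonic functions in $\Omega$ which vanish at infinity and satisfy
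\[
\partial_n\varphi_\lambda=\xi_\lambda\cdot n,\qquad \partial_n\psi_w=g_w:=\sum_jw_j\chi_j\qquad\text{on }\Gamma.
\]
We define linear maps $\cJ$, $C$ and $I$, with values in $\R^6$, by
\begin{gather*}
\lambda\cdot\cJ b:=m_0\,l\cdot\lambda^1+J_0r\cdot\lambda^2+\int_\Omega\nabla\varphi_\lambda\cdot\nabla\varphi_b,\\
\lambda\cdot Cw:=-\int_\Omega\nabla\varphi_\lambda\cdot\nabla\psi_w,\qquad
\lambda\cdot I\mu:=\int_\Omega\mu\cdot(\xi_\lambda-\nabla\varphi_\lambda).
\end{gather*}
The matrix $\cJ$ is positive definite. Both $\PP$ and $I$ vanish on gradients of compactly supported functions.

Consider a velocity field of the form
\begin{equation}\label{decomp}
v=\PP\mu+\nabla\varphi_b+\nabla\psi_w,\qquad\mu\in\cD.
\end{equation}
Then $v=\mu+\nabla\phi$ in the whole of $\Omega$, with $\phi=O(|y|^{-2})$. The last two terms in \eqref{impulse} add up to
\[
\int_\Omega\mu\cdot\xi_\lambda+\int_\Gamma\phi\,\xi_\lambda\cdot n=\int_\Omega\mu\cdot\xi_\lambda+\int_\Omega(v-\mu)\cdot\nabla\varphi_\lambda,
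\]
so that $\Pi=\cJ b-Cw+I\mu$. Every state has the form \eqref{decomp} with $w=0$. Indeed, it is enough to subtract from $v$ a smooth gradient equal to $v$ near infinity, and to extend the difference smoothly to $\R^3$.

Let $E$ be a linear extension operator which maps divergence-free fields in $\Omega$ with zero total flux to divergence-free fields in $\R^3$, and which is bounded in $H^k$ for all $k\ge1$. It is obtained by correcting Stein's extension inside $\cS$ with Bogovskii's operator \cite[Section III.3]{Galdibook}. For $Z=(\Pi,\mu,w)\in\R^6\times\cD\times\R^m$, we set
\[
b(Z):=\cJ^{-1}(\Pi+Cw-I\mu),\qquad v(Z):=\PP\mu+\nabla\varphi_{b(Z)}+\nabla\psi_w,\qquad V(Z):=Ev(Z)-\xi_{b(Z)}.
\]
Let $F(Z)$ be the right-hand side of \eqref{kirch} computed with $b(Z)$, $v(Z)$ and $g_w$. The maps $b$, $v$, $V$ are linear, and $F$ is a homogeneous quadratic map. They depend on $\mu$ only through $\PP\mu$ and $I\mu$. With the notation
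\[
\cL_W\mu:=(W\cdot\nabla)\mu+\sum_i\mu_i\nabla W_i=\curl\mu\times W+\nabla(W\cdot\mu),
\]
the \emph{extended system} reads
\begin{equation}\label{ext}
\Pi'=F(Z),\qquad \partial_t\mu+\cL_{V(Z)}\mu=0\quad\text{in }\R^3.
\end{equation}
With a solution we associate the position $a(t)$ given by \eqref{kin}, and the flow $X(t,y)$ of $V(Z)$, with $X(0,y)=y$. The second equation in \eqref{ext} means that $\mu(t)=X(t,\cdot)_*\mu(0)$, where $\Phi_*\mu:=\big((D\Phi^*)^{-1}\mu\big)\circ\Phi^{-1}$ is the image of the $1$-form $\mu$ under a diffeomorphism $\Phi$.

\begin{proposition}\label{propwp}
\begin{enumerate}
\item[(i)] Let $(\Pi(0),\mu(0))$ range over a bounded subset of $\R^6\times\cD$, and $w$ over a bounded subset of $L^\infty$. Then \eqref{ext} has a unique solution on a common time interval, on which the solutions and their time derivatives stay in a bounded subset of $\R^6\times\cD$.
\item[(ii)] Let $(\Pi,\mu)$ be a solution on $[0,T]$ with input $w$. Assume that $(\Pi^j(0),\mu^j(0))\to(\Pi(0),\mu(0))$ in $\R^6\times\cD$, and that the inputs $w^j$ are bounded in $L^\infty$ and tend to $w$ in $L^1$. Then for large $j$ the solutions $(\Pi^j,\mu^j)$ exist on $[0,T]$, and they converge to $(\Pi,\mu)$ in $\R^6\times\cD$, uniformly in time. The positions and the flows converge locally uniformly.
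\item[(iii)] If $w$ is smooth, then $(a,b(Z),v(Z))$ defines a regular solution of \eqref{E1}-\eqref{flux}.
\end{enumerate}
\end{proposition}

\begin{proof}
For $k\ge2$, let $\|\mu\|_k^2:=\|\mu\|_{H^k}^2+\|\curl\mu\|_{H^k}^2$. For a divergence-free field $W=W_0-\xi_b$, let $[W]_k:=\|W_0\|_{H^{k+1}}+|b|$. If $\mu$ is supported in $B_R$, we have, with $c=c(k,R)$,
\begin{align}
[V(Z)]_k&\le c\,(|\Pi|+\|\mu\|_k+|w|),\label{est1}\\
\frac{d}{dt}\|\mu\|_k&\le c\,\big([W]_2\|\mu\|_k+[W]_k\|\mu\|_2+\|\partial_t\mu+\cL_W\mu\|_k\big),\label{est2}\\
\|\cL_W\mu\|_k&\le c\,[W]_k\|\mu\|_{k+1}.\label{est3}
\end{align}
The first inequality is the div-curl estimate for $\PP\mu$. The other two follow from the identity
\[
\curl\cL_W\mu=(W\cdot\nabla)\curl\mu-(\curl\mu\cdot\nabla)W
\]
and from the usual product and commutator estimates \cite[Chapter 13]{Taylor}, applied to $\mu$ and to $\curl\mu$. Moreover, $|X(t,y)|$ grows at a rate at most $c[W]_2$ along the flow of $W$.

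We use the iteration
\[
(\Pi^{j+1})'=F(Z^j),\qquad\partial_t\mu^{j+1}+\cL_{V(Z^j)}\mu^{j+1}=0.
\]
By \eqref{est1}-\eqref{est2} with $k=2$, the iterates are bounded in $\|\cdot\|_2$ and supported in a fixed ball, on a short interval which is uniform with respect to the data. As these inequalities are linear in the norms of order $k$, the iterates are bounded in every norm $\|\cdot\|_k$ on the same interval. Applying \eqref{est1}-\eqref{est3} to differences gives the convergence of the iterates and the uniqueness of the solution. This proves (i).

For (ii), we write
\[
\partial_t(\mu^j-\mu)+\cL_{V(Z^j)}(\mu^j-\mu)=-\cL_{V(Z^j-Z)}\mu .
\]
The quantity $d:=|\Pi^j-\Pi|+\|\mu^j-\mu\|_k$ satisfies $d'\le c(d+|w^j-w|)$, as long as $d\le1$ and the two flows stay within distance one on a ball containing the initial supports. Gronwall's lemma shows that both conditions hold on $[0,T]$ for large $j$, and (ii) follows.

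If $w$ is smooth, the solution is smooth in time by \eqref{ext}. In $\Omega$ we have $v=\mu+\nabla\phi$ and $V=v-\xi_b$. Hence
\[
\partial_tv+(V\cdot\nabla)v+r\times v+\nabla\frac{|v|^2}2=\partial_tv+\cL_Vv=\nabla(\partial_t\phi+V\cdot\nabla\phi),
\]
which gives \eqref{body}. The impulse of $(b,v)$ is $\Pi$, and Lemma \ref{lemimp} yields (iii).
\end{proof}

\subsection{Programs}

Let $\cB$ be an open ball with $\overline\cB\subset\inter\cS$, to be chosen in Section 3. Fix a function $\vartheta\in C_c^\infty(\inter\cS)$ equal to $1$ on $\cB$.

A \emph{program} on $[0,T]$ consists of an input $w\in L^\infty(0,T;\R^m)$, of times $0<t_0<\dots<t_N<T$, and of fields $\nu_0,\dots,\nu_N\in\cD(\cB)$. It is \emph{smooth} if $w\in C_c^\infty((0,T);\R^m)$. Its \emph{run} from given initial data is obtained by solving \eqref{ext} between the times $t_j$, and by making the replacement
\begin{equation}\label{jump}
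\mu\ \longmapsto\ (1-\vartheta)\mu+\nu_j\qquad\text{at }t=t_j.
\end{equation}
The functions $\Pi$, $a$ and $X$ are continuous at $t_j$. Proposition \ref{propwp}(ii) clearly extends to runs with fixed times $t_j$, the fields $\nu_j$ being allowed to converge as well.

A point $y$ is \emph{erased} at time $t_j$ if $X(t_j,y)\in\cB$, and it is \emph{charged} at time $t_j$ if $X(t_j,y)\in\supp\nu_j$. A run is \emph{clean} if $\nu_N=0$ and every point charged at a time $t_j$ is erased at time $t_{j+1}$.

\begin{lemma}\label{lemrun}
The run of a smooth program defines a regular solution of \eqref{E1}-\eqref{flux}. If the run is clean and every point of $\supp\mu(0)$ is erased at some time, then $\mu=0$ on $(t_N,T]$.
\end{lemma}

\begin{proof}
Let $(\Pi,\mu^-)$ be the solution of \eqref{ext} continued slightly beyond $t_j$ without replacement. The jump \eqref{jump} has compact support in $\inter\cS$. For a short time, so does its image $\mu^+(t)$ under the flow of $V(\Pi,\mu^-,w)$. Since $V$ and $F$ do not depend on the values of $\mu$ in $\inter\cS$, the pair $(\Pi,\mu^-+\mu^+)$ solves \eqref{ext}, and it is therefore the run after $t_j$. Thus $b$ and $v$ are smooth across $t_j$, and Proposition \ref{propwp}(iii) applies.

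Between the times $t_j$, the vector $\mu(t,X(t,y))$ solves a homogeneous linear differential equation. Suppose that $y$ is charged at some time, and let $t_j$ be the last one. Then this vector is set to zero at $t_{j+1}$ and remains zero. If $y$ is never charged, then the vector vanishes either from the start or from the first time when $y$ is erased.
\end{proof}

\section{Vortices as control inputs}

In this section we assume either that $\kappa=1$, or that the assumptions of Theorem \ref{thm1} hold. If $\kappa=1$, then $\Pi\equiv0$ solves \eqref{kirch} for every input. Hence (R) holds in both cases.

\subsection{Strokes}

Let $\bar w$ be given by (R), let $\bar\Pi$ be the corresponding impulse, and set $\bar Z:=(\bar\Pi,0,\bar w)$. We extend $\bar Z$ to $[0,2]$ by
\begin{equation}\label{odd}
\bar Z(2-s)=-\bar Z(s).
\end{equation}
As $F$ is even and $\bar\Pi(1)=0$, this is a solution of \eqref{ext} on $[0,2]$. By \eqref{odd}, its flow $\bar X_s$ satisfies $\bar X_2=\mathrm{id}$, and the vehicle is back to its initial position at $s=2$.

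\begin{lemma}
There exist $s_0\in(0,1]$ and $y_0\in\Gamma$ such that $\bar X_{s_0}(y_0)\in\inter\cS$.
\end{lemma}

\begin{proof}
Otherwise, for $y\in\inter\cS$, the curve $s\mapsto\bar X_s^{-1}(y)$ never meets $\Gamma$, so that $\bar X_s^{-1}(\cS)\subset\cS$. The flow preserves volume, and therefore $\bar X_s(\cS)=\cS$ for all $s$. Then $g_{\bar w}=V(\bar Z)\cdot n$ vanishes on $\Gamma$ for almost every $s$, which contradicts $\bar w\ne0$.
\end{proof}

We set $\Phi:=\bar X_{s_0}$, we take for $\cB$ a ball centered at $\Phi(y_0)$, and we let $U:=\Phi^{-1}(\cB)$. The open set $U$ meets both $\Gamma$ and $\Omega$.

For $\eps>0$ and $f\in\cD(U)$, the \emph{stroke} with parameters $(\eps,f)$ is the program on $[0,2\eps]$ which has the input $\eps^{-1}\bar w(t/\eps)$ and a single replacement, at time $\eps s_0$, with the field $\Phi_*f$. Let us write its run in the form
\[
Z(\eps s)=\eps^{-1}\bar Z(s)+Y(s),\qquad Y=(\pi,\mu,0).
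\]
Then $\pi=\Pi$ at both ends of the interval, and for $s\neq s_0$
\begin{equation}\label{scaled}
\pi'=DF(\bar Z)Y+\eps F(Y),\qquad \partial_s\mu+\cL_{V(\bar Z)+\eps V(Y)}\,\mu=0.
\end{equation}
For $\eps=0$ this system is linear and triangular, and its solutions exist on $[0,2]$. By \eqref{odd} and uniqueness, they satisfy $Y(2-s)=Y(s)$. In particular $Y(2)=Y(0)$.

For $f\in\cD(U)$, consider the solution of this linear system such that $(\pi,\mu)(s_0)=(0,\Phi_*f)$. It satisfies $\mu(2)=f$, and we define the \emph{recoil} of $f$ by $\Lambda f:=\pi(2)$. The map $\Lambda:\cD(U)\to\R^6$ is linear, and $|\Lambda f|\le c\|f\|_2$. It vanishes on gradients of functions in $C_c^\infty(U)$, since these are transported into gradients. If $\kappa=1$, then $\bar\Pi=0$ and $DF(\bar Z)Y$ does not depend on $\mu$. Therefore
\begin{equation}\label{norecoil}
\Lambda=0\qquad\text{if }\kappa=1.
\end{equation}

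\begin{lemma}\label{lemstroke}
Let $\eps\to0$ along a sequence, and let $(\Pi^\eps,\mu^\eps)\to(\Pi,\mu)$ in $\R^6\times\cD$ and $f^\eps\to f$ in $\cD(U)$. Assume that $\mu\in\cD(U)$. For small $\eps$, the run of the stroke $(\eps,f^\eps)$ from $(\Pi^\eps,\mu^\eps)$ exists, and its final value converges in $\R^6\times\cD$ to
\begin{equation}\label{ideal}
\big(\Pi+\Lambda(f-\mu),\ f\big).
\end{equation}
Its flow converges locally uniformly to $\Phi$ at time $\eps s_0$, and to the identity at time $2\eps$. The total displacement of the vehicle tends to zero.
\end{lemma}

\begin{proof}
We compare the solution of \eqref{scaled} with the solution for $\eps=0$, as in the proof of Proposition \ref{propwp}(ii). The difference now satisfies $d'\le c(d+\eps)$. This gives existence and convergence on $[0,s_0]$, and next on $[s_0,2]$. The assertions on the flow and on the position follow.

In the limit, the field just before $s_0$ is $\Phi_*\mu$. It is supported in $\cB$, where $\vartheta=1$. The replacement thus adds $(0,\Phi_*(f-\mu))$ to a solution of the linear system which would otherwise return to $(\Pi,\mu)$. This gives \eqref{ideal}.
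\end{proof}

\subsection{The flows induced by a vortex}

For $\lambda\in\R^6$, the linear form $\Lambda_\lambda:=\lambda\cdot\Lambda$ is a divergence-free vector distribution in $U$. For an open ball $O$ with $\overline O\subset U\cap\Omega$, let $L(O)$ be the space of those $\lambda$ for which $\Lambda_\lambda$ coincides in $O$ with a rigid field $\xi_\beta$. We fix a ball $O$ for which $\dim L(O)$ is maximal. Then
\begin{equation}\label{maximal}
L(O')=L(O)\qquad\text{for every ball }O'\subset O.
\end{equation}
We set $\cU:=\{f\in\cD(O);\ If=0\}$.

\begin{lemma}\label{lemrunge}
\begin{enumerate}
\item[(i)] The map $I:\cD(O)\to\R^6$ is onto.
\item[(ii)] For every $\phi\in C^\infty(\Gamma)$, the tangential gradient $\nabla_\Gamma\phi$ is a uniform limit of traces on $\Gamma$ of fields $\PP f$ with $f\in\cU$.
\item[(iii)] The group generated by the flows of the fields $\PP f$, $f\in\cU$, acts transitively on $\Omega$ and on $\Gamma$.
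\item[(iv)] There exists $f_0\in\cU$ such that $\int_\Gamma\chi_1\PP f_0\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\lambda$ is orthogonal to the range, then $\xi_\lambda=\nabla\varphi_\lambda$ in $O$, and hence in $\Omega$ by analyticity. Letting $|y|\to\infty$ gives $\lambda=0$.

(ii) Write $\PP f=f-\nabla\phi_f$, so that $\PP f=-\nabla_\Gamma\phi_f$ on $\Gamma$. By the Hahn--Banach theorem, it is enough to show that a distribution $\gamma$ on $\Gamma$ is zero if it annihilates the constants and all the functions $\phi_f$, $f\in\cU$. Let $H$ be the harmonic function in $\Omega$ which vanishes at infinity and has the Neumann datum $\gamma$ (see \cite[Chapter 2]{LM} for such data). Green's formula gives $\langle\gamma,\phi_f\rangle=\int f\cdot\nabla H$. This linear form on $\cD(O)$ vanishes on the kernel of $I$. Hence
\begin{equation}\label{dual}
\nabla H=\xi_\lambda-\nabla\varphi_\lambda
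\end{equation}
in $O$ for some $\lambda$, and then in $\Omega$. As before $\lambda=0$, so that $H=0$ and $\gamma=0$.

(iii) These fields form a linear space, and they are tangent to $\Gamma$. Since $\Omega$ and $\Gamma$ are connected, it suffices to check that they span the tangent space at each point. On $\Gamma$ this follows from (ii). Let $y\in\Omega$, and suppose that a vector $e\neq0$ is orthogonal to $\PP f(y)$ for all $f\in\cU$. Let $H$ solve $\Delta H=e\cdot\nabla\delta_y$ in $\Omega$, with $\partial_nH=0$ on $\Gamma$ and $H\to0$ at infinity. Take a ball $O'\subset O$ at a positive distance from $y$. For $f\in\cD(O')$ we have $e\cdot\nabla\phi_f(y)=\int f\cdot\nabla H$. Thus \eqref{dual} holds in $O'$ for some $\lambda$, and hence in $\Omega\setminus\{y\}$. This is absurd, because $\nabla H$ is unbounded near $y$.

(iv) Otherwise, (ii) gives for all $\phi\in C^\infty(\Gamma)$
\[
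0=\int_\Gamma\chi_1\nabla_\Gamma\phi=-\int_\Gamma\phi\,\big(\nabla_\Gamma\chi_1-(\dv_\Gamma n)\chi_1n\big).
\]
Taking the tangential part of the last factor, we find $\nabla_\Gamma\chi_1=0$. As $\chi_1$ has zero mean, it would vanish identically.
\end{proof}

\subsection{Compensation of the recoil}

Let $\cV:=\Lambda(\cD(O))\subset\R^6$. Keeping a vortex $f$ in place against its own velocity causes a recoil which is quadratic in $f$. The next lemma shows that these quadratic recoils can cancel any other one. Apart from Proposition \ref{propR}, this is the only place where the shape of the hull matters.

\begin{lemma}\label{lemcone}
The convex cone generated by the vectors $\Lambda(\cL_{\PP f}f)$, where $f\in\cU$ and $\Lambda f=0$, is equal to $\cV$.
\end{lemma}

\begin{proof}
By \eqref{norecoil} we may assume that $\kappa=0$, so that $\Gamma$ is not a surface of revolution. The cone is contained in $\cV$, and we have to show that it lies in no half-space of $\cV$. Fix $\lambda$ such that $\Lambda_\lambda\ne0$ in $O$, and consider the quadratic form
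\[
\cQ(f):=\lambda\cdot\Lambda(\cL_{\PP f}f)=\langle\Lambda_\lambda,\curl f\times\PP f\rangle,\qquad f\in\cD(O).
\]
The conditions $If=0$ and $\Lambda f=0$ define a subspace of codimension at most $12$. It is therefore enough to find a subspace of $\cD(O)$ of dimension $13$ on which $\cQ$ is negative definite.

\smallskip
\noindent{\sc Case 1:} $\lambda\in L(O)$. Then $\Lambda_\lambda=\xi_\beta$ in $O$, with $\beta\ne0$. The field $\eta:=\PP f$ is divergence-free, tangent to $\Gamma$, and $O(|y|^{-3})$ at infinity. Hence
\[
\cQ(f)=\int_\Omega\Big((\eta\cdot\nabla)\eta-\nabla\frac{|\eta|^2}2\Big)\cdot\xi_\beta=-\frac12\int_\Gamma|\eta|^2\,\xi_\beta\cdot n .
\]
The function $\xi_\beta\cdot n$ is not identically zero. Indeed, the flow of $\xi_\beta$ would otherwise preserve the compact surface $\Gamma$, and it would consist of rotations about an axis. Since $\xi_\beta\cdot n$ has zero mean, it is positive on a small disc in $\Gamma$. Take $13$ linearly independent smooth functions supported in that disc. The form $-\int_\Gamma|\nabla_\Gamma\phi|^2\,\xi_\beta\cdot n$ is negative definite on their span. Approximating their gradients by means of Lemma \ref{lemrunge}(ii) gives the required subspace.

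\smallskip
\noindent{\sc Case 2:} $\lambda\notin L(O)$. If $f\in\cD(O)$ is divergence-free, then $\PP f=f$ and
\[
\cQ(f)=-\langle\nabla\Lambda_\lambda,f\otimes f\rangle.
\]
We claim that every ball $O'\subset O$ contains the support of such a field with $\cQ(f)<0$. Suppose not. By averaging over translations, the inequality $\int\nabla W:f\otimes f\le0$ then holds for every mollification $W$ of $\Lambda_\lambda$ and every divergence-free $f$ supported in a slightly smaller ball. We apply it to
\[
f(y)=\rho(|y-y_1|/\sigma)\,e\times(y-y_1),
\]
where $\rho$ is a bump function and $|e|=1$. The matrix $\int f\otimes f$ is a positive multiple of $Id-e\otimes e$. Letting $\sigma\to0$ and using $\dv W=0$, we obtain $e\cdot\nabla W(y_1)e\ge0$ for all $e$. The symmetric part of $\nabla W$ is thus nonnegative and trace-free, so it vanishes. It follows that $\Lambda_\lambda$ is a rigid field in $O'$, which contradicts \eqref{maximal}.

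We apply the claim in $13$ disjoint balls. The resulting fields are orthogonal for $\cQ$, and they span the required subspace.
\end{proof}

\subsection{The model system}

We now drop the transport equation from \eqref{ext}, and we treat $\mu=f(t)\in\cD(O)$ as an input. This gives the ordinary differential equations
\begin{equation}\label{model}
\Pi'=F(\Pi,f,w),\qquad \partial_tX=V(\Pi,f,w)(X),\qquad X(0,y)=y,
\end{equation}
to which we add \eqref{kin} with $b=b(\Pi,f,w)$. We show that their solutions can be approximated by clean runs. A parameter $\theta$ is included for the topological argument of Section 4.

\begin{proposition}\label{propsim}
Let $T>0$, let $\Theta$ be a compact metric space, and let $(\theta,t)\mapsto(f_\theta(t),w_\theta(t))$ be a continuous map from $\Theta\times[0,T]$ to a finite-dimensional subspace of $\cD(O)\times\R^m$. Assume that the solutions $(a_\theta,\Pi_\theta,X_\theta)$ of \eqref{model} starting from some $(a_0,\Pi_0)$ exist on $[0,T]$. Let $\delta>0$, and let $K\subset\R^3$ be compact. Then there are smooth programs on $[0,T]$, indexed by $\theta$, whose runs from $(a,\Pi,\mu)=(a_0,\Pi_0,0)$ exist, are clean, and have the following properties.
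\begin{enumerate}
\item[(i)] The final value of $(a,\Pi)$ is continuous in $\theta$, and it lies within distance $\delta$ of $(a_\theta,\Pi_\theta)(T)$.
\item[(ii)] For each $t\in[0,T]$, there is a replacement time $t_j$ at which the flow $X$ of the run satisfies $|X(t_j,y)-\Phi(X_\theta(t,y))|<\delta$ for all $y\in K$.
\end{enumerate}
\end{proposition}

\begin{proof}
We make three successive approximations, each with an arbitrarily small error. They are uniform in $\theta$, which we omit from the notation.

\smallskip
\noindent{\sc Step 1.} We first take the recoil into account. For $f\in\cD(U)$, let
\[
G(\pi,f,w):=F(Z)+\Lambda(\cL_{V(Z)}f),\qquad Z:=(\pi+\Lambda f,f,w),
\]
and consider the system
\begin{equation}\label{red}
\pi'=G(\pi,f,w),\qquad\partial_tX=V(Z)(X),
\end{equation}
together with \eqref{kin} for $b=b(Z)$. The map $G$ is homogeneous quadratic. If $If=0$ and $\Lambda f=0$, then $G(0,f,0)=\Lambda(\cL_{\PP f}f)$.

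Cutting off and mollifying $f$ in time changes the solution of \eqref{model} as little as we wish. We may thus assume that $f'$ is continuous in $(\theta,t)$ and that $f(0)=f(T)=0$. Then $\pi:=\Pi-\Lambda f$ agrees with $\Pi$ at $t=0$ and $t=T$, and it solves
\begin{equation}\label{relaxed}
\pi'=G(\pi,f,w)+z,\qquad z:=-\Lambda\big(f'+\cL_{V(Z)}f\big)\in\cV .
\end{equation}
By Lemma \ref{lemcone}, there are $f_1,\dots,f_d\in\cU\cap\ker\Lambda$ such that the vectors of a basis of $\cV$, and their opposites, are nonnegative combinations of the $G(0,f_i,0)$. Hence
\[
z=\sum_{i=1}^d c_i\,G(0,f_i,0)
\]
for some continuous functions $c_i(\theta,t)\ge0$. For large $M$, we use in \eqref{red} the input
\[
f^M(t):=f(t)+\sum_{i=1}^d\sqrt{2c_i(t)}\,\cos(iMt)\,f_i .
\]
This gives a finite-dimensional system for $(a,\pi,X(\cdot,y))$. Its right-hand side is a finite sum of fixed smooth vector fields multiplied by bounded functions of $(\theta,t)$. As $M\to\infty$, the primitives in time of these functions converge uniformly. The terms which are linear in $f^M-f$ have zero average, and the average of the quadratic term is $z$. Integration by parts and Gronwall's lemma show that the solutions of \eqref{red} with input $(f^M,w)$ exist on $[0,T]$ for large $M$, and converge to $(a,\pi,X)$ uniformly for $y\in K$.

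We fix a large $M$. From now on, $f$ stands for $f^M$, and $(a,\pi,X)$ for the corresponding solution of \eqref{red} with $\pi(0)=\Pi_0$.

\smallskip
\noindent{\sc Step 2.} We discretize in time. Let $\tau:=T/N$, let $f^j:=f(j\tau)$ for $0\le j<N$, and let $f^N:=0$. Starting from $(\Pi_0,0)$, we define $(\tilde\Pi,\tilde\mu)$ by applying the map \eqref{ideal} with the field $f^j$ at each time $j\tau$, and by solving \eqref{ext} with the input $w$ in between. Let $\tilde a$ and $\tilde X$ be the associated position and flow, which do not jump.

Set $\tilde\pi:=\tilde\Pi-\Lambda\tilde\mu$. As long as $|\tilde\pi-\pi|\le1$, the data at the times $j\tau$ lie in a fixed bounded subset of $\R^6\times\cD$. For large $N$, Proposition \ref{propwp}(i) then shows that the solution exists on the next interval, and that its flow on that interval keeps $\overline O$ in a fixed compact subset $O_1$ of $U$. It also shows that $\|\tilde\mu(t)-f(t)\|_3\to0$ as $N\to\infty$, uniformly between the jumps.

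The function $\tilde\pi$ is left unchanged by \eqref{ideal}, and between the jumps
\[
\tilde\pi'=F(\tilde Z)+\Lambda(\cL_{V(\tilde Z)}\tilde\mu)=G(\tilde\pi,\tilde\mu,w),\qquad\tilde Z:=(\tilde\Pi,\tilde\mu,w).
\]
By \eqref{est1} and \eqref{est3}, the maps $G$, $b$ and $V$ are locally Lipschitz in $\mu$ for the norm $\|\cdot\|_3$. Gronwall's lemma implies that the construction reaches $T$ for large $N$, and that $(\tilde a,\tilde\pi,\tilde X)\to(a,\pi,X)$ uniformly for $y\in K$. After the last jump, $\tilde\mu=0$ and $\tilde\Pi=\tilde\pi(T)$. We fix a large $N$.

\smallskip
\noindent{\sc Step 3.} We replace the jump at $j\tau$ by the stroke $(\eps,f^j)$, for $0\le j\le N$. To keep the total duration equal to $T$, we shorten the last of the $N$ intervals by $2(N+1)\eps$. This defines a program, with $\nu_j=\Phi_*f^j$ and with replacement times $t_j$ independent of $\theta$.

Let $\eps\to0$, and apply Lemma \ref{lemstroke} and Proposition \ref{propwp}(ii) alternately. The run exists for small $\eps$, the final value of $(a,\Pi)$ tends to $(\tilde a,\tilde\pi)(T)$, and the flow at time $t_j$ tends to $\Phi\circ\tilde X(j\tau,\cdot)$ locally uniformly. These convergences hold along any sequence $(\eps,\theta_\eps)\to(0,\theta)$, so they are uniform in $\theta$. In the limit, the flow from $t_j$ to $t_{j+1}$ maps $\Phi(\overline O)$ into the compact subset $\Phi(O_1)$ of $\cB$. Since $\supp\nu_j\subset\Phi(\overline O)$ and $\nu_N=0$, the run is clean for small $\eps$.

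We fix such an $\eps$. Finally, we cut off the input near $t=0$ and $t=T$ and we mollify it, which makes the program smooth. By Proposition \ref{propwp}(ii), all the above properties persist if this change is small in $L^1$. The input and the fields $\nu_j$ depend continuously on $\theta$, and therefore so does the run.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

The condition in Theorem \ref{thm2} is necessary by \eqref{lab}. We prove its sufficiency together with Theorem \ref{thm1}. We first remove the vorticity, next we join two potential states, and we conclude by reversing time.

\medskip
\noindent{\sc Step 1.} \emph{Every state can be driven to a potential state in an arbitrarily short time.}

Write $v_0=\PP\mu_0+\nabla\varphi_{b_0}$, where $\mu_0$ is a smooth field on $\overline\Omega$ with compact support $K_0$. Let $\Pi_0$ be the impulse of the state.

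If $w=0$ and $f(t)\in\cU$ for all $t$, then $\Pi\equiv0$ solves \eqref{model}, and $X$ is the flow of $E\PP f(t)$. Let $y\in K_0$. Since $U$ meets both $\Omega$ and $\Gamma$, Lemma \ref{lemrunge}(iii) provides an input $f_y$ whose flow takes $y$ into $U$ at $t=1$. We may take $f_y$ smooth, compactly supported in $(0,1)$, and valued in a finite-dimensional subspace of $\cU$. The same flow takes a neighborhood of $y$ in $\R^3$ into a compact subset of $U$. The input $-f_y(1-t)$ then brings every point back to its initial place.

We cover $K_0$ by finitely many of these neighborhoods, we concatenate the corresponding pairs of inputs, and we rescale the time interval to $[0,1]$. In this way we obtain a solution of \eqref{model}, and a compact neighborhood $K$ of $K_0$ in $\R^3$, such that every point of $K$ visits a fixed compact subset of $U$. We apply Proposition \ref{propsim}, with $\Theta$ reduced to a point and $\delta$ small. It gives a smooth program on $[0,1]$ whose run from $(\Pi,\mu)=(0,0)$ is clean and erases every point of $K$.

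Extend $\mu_0$ to a field in $\cD$ supported in $K$. By Proposition \ref{propwp}(ii), the run of the same program from $(\sigma\Pi_0,\sigma\mu_0)$ exists for small $\sigma>0$, and its flow is close to the previous one. Since $\cB$ is open, this run is still clean and still erases every point of $K$. By Lemma \ref{lemrun}, it satisfies $\mu=0$ near $t=1$.

The system is invariant under the scaling
\[
a(t)\mapsto a(t/\sigma),\qquad (b,v,w)(t)\mapsto\sigma^{-1}(b,v,w)(t/\sigma),\qquad \mathbf q(t)\mapsto\sigma^{-2}\mathbf q(t/\sigma).
\]
We thus obtain, for every small $\sigma$, a regular solution on $[0,\sigma]$ which starts from $(a_0,b_0,v_0)$ and is potential near $t=\sigma$. Its input has compact support in $(0,\sigma)$.

\medskip
\noindent{\sc Step 2.} \emph{Let $T'>0$, and let $(a_1,\Pi_1)$ and $(a_2,\Pi_2)$ be given, with $A_{a_1}\Pi_1=A_{a_2}\Pi_2$ if $\kappa=1$. Then some smooth program on $[0,T']$ has a clean run from $(a_1,\Pi_1,0)$ to $(a_2,\Pi_2,0)$.}

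By Lemma \ref{lemrunge}(i), the map $I$ has a linear right inverse $\mathcal R:\R^6\to\cD(O)$. Let $a(t)$ be any smooth path from $a_1$, and let $b(t)$ be its velocity, defined by \eqref{kin}. If we close the loop in \eqref{model} by
\begin{equation}\label{feedback}
f=\mathcal R\big(\Pi+Cw-\cJ b(t)\big)+\hat f,\qquad\hat f\in\cU,
\end{equation}
then $b(\Pi,f,w)=b(t)$, and the vehicle follows the path. The equation for $\Pi$ becomes affine, so that its solution is global. It can still be written in the form \eqref{lab}.

Let $\varkappa$ be a chart of $\R^3\times SO(3)$ with $\varkappa(a_2)=0$, whose range contains the closed ball of radius $2$ in $\R^6$.

Assume first that $\kappa=1$. Let $\Theta$ be the closed unit ball of $\R^6$, and choose a smooth family of paths $a_\theta$ from $a_1$ to $\varkappa^{-1}(\theta)$. We take $w=0$ and $\hat f=0$. Proposition \ref{propsim} provides clean runs for which the map
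\[
\Psi(\theta):=\varkappa(a(T'))
\]
is continuous and satisfies $|\Psi(\theta)-\theta|\le1$. By Brouwer's theorem applied to $\theta\mapsto\theta-\Psi(\theta)$, the map $\Psi$ has a zero. The corresponding run ends at $a_2$. It ends with $\mu=0$ by Lemma \ref{lemrun}, and with $\Pi=\Pi_2$ by \eqref{lab}.

Assume now that $\kappa=0$. Let $f_0$ be given by Lemma \ref{lemrunge}(iv), and set $\gamma=(\gamma^1,\gamma^2):=\cT(\chi_1,\PP f_0)$, so that $\gamma^1\ne0$. The vectors $A_a\gamma$ span $\R^6$ when $a$ varies. Indeed, differences in $h$ give the vectors $(0,h\times Q\gamma^1)$, and the vectors $Q\gamma^1$ span $\R^3$. Choose a smooth path $a^*$ on $[0,T'/2]$, starting from $a_1$, such that the vectors $A_{a^*(t)}\gamma$ span $\R^6$.

Let $\Theta$ be the closed unit ball of $\R^6\times\R^6$, with points $\theta=(\theta^1,\theta^2)$. Choose a smooth family of paths $a_\theta$ which coincide with $a^*$ on $[0,T'/2]$ and end at $\varkappa^{-1}(\theta^1)$. Choose also $\alpha_\theta\in C_c^\infty(0,T'/2)$, affine in $\theta^2$, such that
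\[
-\int_0^{T'/2}\alpha_\theta(t)\,A_{a^*(t)}\gamma\,dt=A_{a_2}\Pi_2-A_{a_1}\Pi_1+\theta^2 .
\]
For small $\sigma>0$, we take $w=(\sigma\alpha_\theta,0,\dots,0)$ and $\hat f=\sigma^{-1}f_0$ in \eqref{feedback}. Then \eqref{lab} reads
\[
(A_{a_\theta}\Pi)'=-\alpha_\theta\,A_{a_\theta}\gamma+O\big(\sigma(1+|\Pi|)\big).
\]
The final value of $A_{a_\theta}\Pi$ is therefore $A_{a_2}\Pi_2+\theta^2+O(\sigma)$, uniformly in $\theta$. We fix a small $\sigma$ and apply Proposition \ref{propsim} with $\delta$ small. We obtain clean runs for which the map
\[
\Psi(\theta):=\big(\varkappa(a(T')),\ A_{a(T')}\Pi(T')-A_{a_2}\Pi_2\big)
\]
is continuous and satisfies $|\Psi(\theta)-\theta|\le1$. Again $\Psi$ has a zero, and the corresponding run ends at $(a_2,\Pi_2,0)$.

\medskip
\noindent{\sc Step 3.} The system is invariant under the time reversal
\[
(a,b,v,w,\mathbf q)(t)\mapsto(a,-b,-v,-w,\mathbf q)(T-t).
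\]
We apply Step 1 to $(a_0,b_0,v_0)$ and to $(a_T,-b_T,-v_T)$, with the same small $\sigma<T/2$, and we reverse the second solution. This gives a solution on $[0,\sigma]$ from the initial state to a potential state $(a_1,\Pi_1)$, and a solution on $[T-\sigma,T]$ from a potential state $(a_2,\Pi_2)$ to the final state. If $\kappa=1$, then by \eqref{lab}
\[
A_{a_1}\Pi_1=A_{a_0}\Pi_0=A_{a_T}\Pi_T=A_{a_2}\Pi_2 .
\]
Step 2, with $T'=T-2\sigma$, provides a solution on $[\sigma,T-\sigma]$ joining the two potential states. Near $t=\sigma$ and $t=T-\sigma$ we have $w=0$ and $\mu=0$, and $(a,\Pi)$ solves a smooth autonomous differential equation. The three pieces therefore form a regular solution on $[0,T]$, and it satisfies \eqref{goal}. \qed

\subsection{Proof of Proposition \ref{propR}}

For a profile $\chi$ with zero mean, let $b_\chi$ and $v_\chi$ be the values of $b(Z)$ and $v(Z)$ at $Z=(0,0,1)$, and set $\cT_\chi:=\cT(\chi,v_\chi)$. Then $F(0,0,w)=-w^2\cT_\chi$. If $\cT_\chi=0$, then $\Pi\equiv0$ is a solution for every input, and (R) holds.

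(i) The half-turns about the coordinate axes preserve the vehicle and change $\chi$ into $\pm\chi$. Since $\cT_\chi$ is quadratic in $\chi$, its two components in $\R^3$ are invariant under these three rotations. Hence they vanish.

(ii) Let $\mathcal N$ be the Neumann-to-Dirichlet operator of $\Omega$. We have
\[
\lambda\cdot\cT_\chi=\int_\Gamma\chi^2\,\xi_\lambda\cdot n+\int_\Gamma\chi\,\xi_\lambda\cdot\nabla_\Gamma\mathcal N\chi+\int_\Gamma\chi\,\xi_\lambda\cdot\nabla\varphi_{b_\chi}.
\]
The pseudodifferential operator $\xi_\lambda\cdot\nabla_\Gamma\mathcal N$ has order zero and a purely imaginary principal symbol, so that its symmetric part is compact in $L^2(\Gamma)$. The last term is a quadratic form of finite rank. Both terms therefore tend to zero along any sequence of profiles converging weakly to zero in $L^2(\Gamma)$.

Let $\phi$ be a Morse function on $\Gamma$. For $\beta$ in a small closed ball centered at $0$ in $\R^6$, let $\chi^{k,\beta}$ be the function
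\[
\sqrt{2(1+\xi_\beta\cdot n)}\,\cos(k\phi)
\]
minus its mean value. Since $\int_\Gamma\xi_\lambda\cdot n=0$, we obtain, uniformly in $\beta$,
\[
\lambda\cdot\cT_{\chi^{k,\beta}}\longrightarrow\int_\Gamma(\xi_\beta\cdot n)(\xi_\lambda\cdot n)\qquad\text{as }k\to\infty .
\]
The bilinear form on the right is positive definite, because $\Gamma$ is not a surface of revolution. For large $k$, Brouwer's theorem gives some $\beta$ such that $\cT_{\chi^{k,\beta}}=0$. The profile $\chi^{k,\beta}$ is smooth and nonzero, and the proof is complete. \qed

\begin{thebibliography}{99}

\bibitem{AS} A.~Agrachev and A.~Sarychev. Navier--Stokes equations: controllability by means of low modes forcing. \emph{J. Math. Fluid Mech.}, 7:108--152, 2005.

\bibitem{ABC} L.~Alp\"oge, T.~Buckmaster, and M.~P. Coiculescu. Finite-time singularity formation for the three-dimensional Euler equations. arXiv:2611.26772, 2026.

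\bibitem{BG} M.~Boulakia and S.~Guerrero. Local null controllability of a fluid-solid interaction problem in dimension 3. \emph{J. Eur. Math. Soc.}, 15:825--856, 2013.

\bibitem{Coron} J.-M. Coron. On the controllability of 2-D incompressible perfect fluids. \emph{J. Math. Pures Appl.}, 75:155--188, 1996.

\bibitem{Coronbook} J.-M. Coron. \emph{Control and Nonlinearity}. American Mathematical Society, 2007.

\bibitem{Galdi} G.~P. Galdi. On the steady self-propelled motion of a body in a viscous incompressible fluid. \emph{Arch. Ration. Mech. Anal.}, 148:53--88, 1999.

\bibitem{Galdibook} G.~P. Galdi. \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}. Springer, second edition, 2011.

\bibitem{Glass} O.~Glass. Exact boundary controllability of 3-D Euler equation. \emph{ESAIM Control Optim. Calc. Var.}, 5:1--44, 2000.

\bibitem{GKS1} O.~Glass, J.~J. Kolumb\'an, and F.~Sueur. External boundary control of the motion of a rigid body immersed in a perfect two-dimensional fluid. \emph{Anal. PDE}, 13:651--684, 2020.

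\bibitem{GKS2} O.~Glass, J.~J. Kolumb\'an, and F.~Sueur. Remote trajectory tracking of rigid bodies immersed in a 2D perfect incompressible fluid. arXiv:2007.05235, 2020.

\bibitem{GR} O.~Glass and L.~Rosier. On the control of the motion of a boat. \emph{Math. Models Methods Appl. Sci.}, 23:617--670, 2013.

\bibitem{HST} T.~Hishida, A.~L. Silvestre, and T.~Takahashi. Optimal boundary control for steady motions of a self-propelled body in a Navier--Stokes liquid. arXiv:2003.03991, 2020.

\bibitem{IT} O.~Imanuvilov and T.~Takahashi. Exact controllability of a fluid-rigid body system. \emph{J. Math. Pures Appl.}, 87:408--437, 2007.

\bibitem{Kol} J.~J. Kolumb\'an. Control at a distance of the motion of a rigid body immersed in a two-dimensional viscous incompressible fluid. arXiv:1807.06885, 2018.

\bibitem{Kuz} G.~A. Kuz'min. Ideal incompressible hydrodynamics in terms of the vortex momentum density. \emph{Phys. Lett. A}, 96:88--90, 1983.

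\bibitem{LR1} R.~Lecaros and L.~Rosier. Control of underwater vehicles in inviscid fluids. I: Irrotational flows. \emph{ESAIM Control Optim. Calc. Var.}, 20:662--703, 2014.

\bibitem{LR2} R.~Lecaros and L.~Rosier. Control of underwater vehicles in inviscid fluids. II: Flows with vorticity. arXiv:1605.09570, 2016.

\bibitem{LM} J.-L. Lions and E.~Magenes. \emph{Non-Homogeneous Boundary Value Problems and Applications, Vol.~I}. Springer, 1972.

\bibitem{Ner} H.~Nersisyan. Controllability of 3D incompressible Euler equations by a finite-dimensional external force. \emph{ESAIM Control Optim. Calc. Var.}, 16:677--694, 2010.

\bibitem{Ose} V.~I. Oseledets. On a new way of writing the Navier--Stokes equation. The Hamiltonian formalism. \emph{Russian Math. Surveys}, 44:210--211, 1989.

\bibitem{Saffman} P.~G. Saffman. \emph{Vortex Dynamics}. Cambridge University Press, 1992.

\bibitem{Taylor} M.~E. Taylor. \emph{Partial Differential Equations III. Nonlinear Equations}. Springer, second edition, 2011.

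\bibitem{Zheng} F.~Zheng. Finite-time blowup of the Euler equation without forcing. arXiv:2610.02509, 2026.

\end{thebibliography}
\end{document}
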